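\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\ALBOid}{\ensuremath{\mathcal{ALBO}^{\mathsf{id}}}}
\newcommand{\Ctwo}{\ensuremath{\mathrm{C}^2}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\rn}{\mathsf{n}}
\newcommand{\rp}{\mathsf{p}}
\newcommand{\rs}{\mathsf{s}}
\newcommand{\rh}{\mathsf{h}}
\newcommand{\rl}{\mathsf{l}}
\newcommand{\rw}{\mathsf{m}}
\newcommand{\rf}{\mathsf{f}}
\newcommand{\Self}{\mathsf{Self}}
\newcommand{\Irr}{\mathsf{Irr}}
\newcommand{\Dis}{\mathsf{Dis}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\val}{\operatorname{val}}

\title{Role Negation Beyond Simple Roles:\\ The Decidability Boundary in OWL}
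\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which description logics between \dl{ALC} and \dl{SROIQ} remain decidable when negation may be applied to arbitrary roles, including transitive ones. The extended logic is undecidable exactly when the base logic contains \dl{SHIF}, the logic of OWL Lite. The same construction shows that allowing transitive roles to be declared irreflexive causes undecidability exactly when the base logic contains \dl{SHOIF}. Hence every restriction to simple roles in \dl{SROIQ} is necessary, which answers a question of Horrocks, Kutz and Sattler. On the positive side, we give a decidable language that contains both \dl{SROIQ} and the Boolean description logic \ALBOid. In it a non-simple role may be negated, or declared a strict order, provided the roles connected to it do not combine counting with inverses.
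\end{abstract}

\section{Introduction}

The ontology language OWL~2 DL lets its users say a good deal about when a role must hold, and much less about when it fails. Consider an ontology of software packages with a transitive role \textsf{required-by}. A compiler is required by whatever it compiles, and each package has at most one compiler:
\[
\textsf{compiles}\sub\textsf{required-by},\qquad \top\sub{\le}1\,\textsf{compiles}^-.\top .
\]
Two further statements suggest themselves. A base library is a library required by every application, and dependencies are never circular:
\[
\textsf{base-library}\equiv\textsf{library}\sqcap\neg\exists\neg\textsf{required-by}.\textsf{application},
\qquad \Irr(\textsf{required-by}).
\]
Neither is admitted in \dl{SROIQ}, the logic behind OWL~2 DL. The first uses role negation, which \dl{SROIQ} lacks. The second uses irreflexivity, which \dl{SROIQ} permits only for \emph{simple} roles, that is, roles implied by no chain of two or more roles. In this paper we ask how far these two limitations can be removed.

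\citet{ST12} give a terminating tableau calculus for \ALBOid, which extends \dl{ALC} with individuals, inverses, the identity role and all Boolean operators on roles. They conclude by proposing that OWL~2 be extended in this direction. Their logic has no transitive roles, and the full set of operators cannot be carried over to such roles, since two-variable logic with two transitive relations is undecidable \citep{Kie05,Kaz06}. That result depends on Boolean combinations of roles, and it does not cover negation on its own.

Two positive results are known. \citet{RKH08a} show that Boolean operators on \emph{simple} roles can be added to \dl{SROIQ}. \citet{LS02} show that \dl{ALC} with transitive roles stays decidable when roles are negated but not combined, and \citet{LW04} prove a similar result for dynamic logic. The logics in the last two papers have neither role hierarchies nor counting. It is also known that concept products, which correspond to one polarity of role negation, can be simulated for non-simple roles in \dl{SROIQ} \citep{RKH08b}.

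The restriction to simple roles has a history of its own. It is necessary in number restrictions \citep{HST00}. \citet{HKS06} imposed it also on irreflexivity, disjointness and $\Self$, and left open which of these further restrictions are needed for decidability. The closest result known to us is due to \citet{Rud16}, who shows that query entailment over \emph{finite} models is undecidable in fragments of \dl{SROIQ} with nominals, inverses and counting.

We prove the following.
\begin{itemize}
\item \dl{SHIF} with role negation is undecidable. Union and intersection of roles are not used, and the RBox is fixed.
\item \dl{SHOIF} with irreflexive transitive roles is undecidable. Thus none of the restrictions to simple roles in \dl{SROIQ} can be dropped.
\item Both results are optimal. Every logic of the usual naming scheme between \dl{ALC} and \dl{SROIQ} that does not contain \dl{SHIF}, respectively \dl{SHOIF}, remains decidable under the extension.
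\item Satisfiability is decidable for a syntactic class of \emph{modular} knowledge bases. It contains all of \dl{SROIQ} and \ALBOid, and admits negation and irreflexivity for non-simple roles.
\end{itemize}

The obstacle to undecidability is compactness. A knowledge base can generate a chain $c_0,c_1,\ldots$ of numbers, but it cannot exclude further elements that look like numbers and lie beyond the chain. Such an element is a ready witness for $\exists\neg R.C$, and a pointer to it closes no cycle. We do not exclude these elements. Instead we force each of them, by induction on $k$, to be connected to $c_k$. This makes them useless as witnesses and dangerous as targets.

The paper is organised as follows. Section~\ref{sec:syntax} defines the logics. Section~\ref{sec:encoding} encodes counter machines, and Section~\ref{sec:correct} proves the encoding correct and derives undecidability. Section~\ref{sec:modular} introduces modular knowledge bases, Section~\ref{sec:copy} gives the model construction for them, and Section~\ref{sec:procedure} the decision procedure. The classification is in Section~\ref{sec:boundary}, and Section~\ref{sec:discussion} discusses the methods and their limits.

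\section{Syntax and Semantics}\label{sec:syntax}

A \emph{role} is a role name $Q$ or its inverse $Q^-$, and $(Q^-)^-$ stands for $Q$. An \emph{RBox} is a finite set of \emph{inclusions} $R_1\circ\dots\circ R_k\sub R$ with $k\ge1$, \emph{disjointness} axioms $\Dis(R,S)$ and \emph{irreflexivity} axioms $\Irr(R)$. Transitivity of $R$ is the inclusion $R\circ R\sub R$, and asymmetry is $\Dis(R,R^-)$.

The languages $L(R)$ are the least sets of words over roles such that $R\in L(R)$, and such that $L(R_1)\cdots L(R_k)\subseteq L(R)$ whenever the RBox contains $R_1\circ\dots\circ R_k\sub R$ or its mirror image $R_k^-\circ\dots\circ R_1^-\sub R^-$. A role $R$ is \emph{simple} if all words in $L(R)$ have length one. All RBoxes are assumed to be regular in the sense of \dl{SROIQ}. This ensures that finite automata for the languages $L(R)$ can be computed \citep{HS04,HKS06}.

The \emph{concepts} of \dl{SROIQ} are given by
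\[
C,D ::= A \mid \{a\} \mid \neg C \mid C\sqcup D \mid \exists R.C \mid {\ge}k\,S.C \mid \exists S.\Self ,
\]
where $A$ is a concept name, $a$ an individual and $S$ a simple role. The operators $\top$, $\bot$, $\sqcap$, $\forall$ and $\le$ are the usual abbreviations. A role $S$ is \emph{functional} if $\top\sub{\le}1\,S.\top$ is asserted. A \emph{knowledge base} consists of an RBox, finitely many inclusions $C\sub D$ and finitely many assertions about individuals. In \dl{SROIQ} the roles in $\Dis$ and $\Irr$ must be simple. We omit reflexivity axioms, which are definable with $\Self$, and the universal role, which is definable with role negation.

An interpretation $\I$ has a non-empty domain $\Delta^\I$, and assigns sets to concept names, binary relations to role names and elements to individuals. Concepts and axioms have their standard first-order meaning. In particular, $\Dis(R,S)$ says that $R^\I\cap S^\I=\emptyset$, and $\Irr(R)$ that $R^\I$ contains no pair $(x,x)$. The \emph{satisfiability problem} asks whether a given knowledge base has a model in which a given concept has an instance. \emph{Finite satisfiability} asks for a finite such model.

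By a \emph{standard logic} we mean \dl{ALC} extended with any selection of the following: transitive roles~(\dl S); inclusions of length one~(\dl H); nominals $\{a\}$ in concepts~(\dl O); inverses~(\dl I); functionality, or unqualified or qualified number restrictions (\dl F, \dl N, \dl Q); and the remaining features of \dl{SROIQ}~(\dl R), which subsume \dl S and \dl H. A standard logic $\mathcal L$ has two extensions.
\begin{itemize}
\item $\mathcal L^\neg$ admits the concepts $\exists\neg R.C$ for every role $R$ of $\mathcal L$, where
\[
(\exists\neg R.C)^\I=\{x\mid (x,y)\notin R^\I\text{ for some }y\in C^\I\}.
\]
\item $\mathcal L^<$ admits irreflexivity and asymmetry axioms for every role of $\mathcal L$. So it can declare strict partial orders.
\end{itemize}
We write $A\times B\sub R$ for $A\sub\neg\exists\neg R.B$ and call it a \emph{product axiom}. It states that $A^\I\times B^\I\subseteq R^\I$.

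A \emph{path} in $\I$ is a sequence $x_0R_1x_1\dots R_kx_k$ with $k\geq 0$ and $(x_{l-1},x_l)\in R_l^\I$ for all $l$. Its \emph{label} is the word $R_1\dots R_k$. It runs \emph{along} a set of roles if all $R_l$ belong to that set.

\section{Encoding Counter Machines}\label{sec:encoding}

A \emph{diagonal machine} is a deterministic two-counter machine with an initial state $q_0$ and halting states $\mathit{acc}$ and $\mathit{rej}$. In any other state it inspects which counters are zero, moves to a new state, and adds $d\in\{1,-1\}$ to the first counter and $e\in\{1,-1\}$ to the second. It never subtracts from zero, and it starts with both counters at zero.

A diagonal machine simulates an ordinary two-counter machine \citep{Min67} by storing $2v$ for the value $v$. Each instruction takes two steps, during which an idle counter goes up and down again. Consequently the accepting and the rejecting diagonal machines are recursively inseparable: no decidable set contains all of the former and none of the latter.

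Fix a diagonal machine $M$. The intended model has a chain $c_0,c_1,\ldots$ of \emph{points}, linked by a role $\rn$. The other elements are arranged on four \emph{tracks} $t=0,1,2,3$ and have \emph{pointers} to points.
\begin{itemize}
\item On each of the tracks $0$ and $1$, every point $c_k$ owns a \emph{head}. For $k\ge2$ the head begins a \emph{ray} of $k-1$ cells, which point to $c_0,\dots,c_{k-2}$ in this order.
\item Each configuration of $M$ is one element. Its pointers on tracks $2$ and $3$ give the counter values.
\end{itemize}
Thus the ray of $c_m$ points to $c_k$ exactly when $m\ge k+2$. This gives a way to compare points.

The \emph{colour} of $c_k$ is $k$ modulo $3$. All numerical subscripts of concept and role names, other than $d$ and $e$, are read modulo $3$, and $i,j$ range over $\{0,1,2\}$. The concept $O$ marks $c_0$, and $P_i$ marks the points of colour $i$. An instance of $C^t_i$ has a pointer $\rp^t_i$ to a point of colour $i$. The role $\rs^t_i$ leads from it to an element whose pointer should be larger by one. The role $\rh^t_j$ leads from a point of colour $j$ to its head, and $E_j$ marks the cells on the rays of such a point. The pointer of the last cell of a ray also belongs to $\rl^t_i$.

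The \emph{core} knowledge base declares $\rn$ and all $\rp^t_i$ functional, and has the inclusions $\rn_i\sub\rn$ and, for $t\le1$, $\rl^t_i\sub\rp^t_i$. It further contains these axioms.
\begin{align}
&O\sub P_0,\quad P_i\sqcap P_{i+1}\sub\bot,\quad P_i\sub\forall\rn.P_{i+1},\quad P_i\sqcap\neg O\sub\exists\rn_{i-1}^-.P_{i-1}\label{ax:points}\\
&C^t_i\sub\exists\rp^t_i.P_i &&(t\le3)\label{ax:ptr}\\
&P_j\sub\exists\rh^t_j.\top,\quad P_j\sqcap\neg O\sqcap\neg\exists\rn^-.O\sub\forall\rh^t_j.(C^t_0\sqcap E_j\sqcap\exists\rp^t_0.O)&&(t\le1)\label{ax:head}\\
&C^t_i\sqcap E_j\sub\exists\rs^t_i.(C^t_{i+1}\sqcap E_j)\sqcup\Lambda^t_{ij}&&(t\le1)\label{ax:ray}
\end{align}
Here $\Lambda^t_{ij}$ is $\exists\rl^t_i.\top$ if $j\equiv i+2$, and $\bot$ otherwise.

For the machine we use concept names $Z_q$ and role names $\rw_{ijde}$, with the inclusions
\[
\rw_{ijde}\sub\begin{cases}\rs^2_i&\text{if }d=1,\\(\rs^2_{i-1})^-&\text{if }d=-1,\end{cases}
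\qquad
\rw_{ijde}\sub\begin{cases}\rs^3_j&\text{if }e=1,\\(\rs^3_{j-1})^-&\text{if }e=-1.\end{cases}
\]
Consider a non-halting state $q$ and a pattern of zero counters, on which $M$ moves to $q'$ and adds $(d,e)$. Let $X$ be $\exists\rp^2_i.O$ if the first counter is zero in the pattern, and its negation otherwise. Define $Y$ likewise from $\exists\rp^3_j.O$ and the second counter. The core contains
\begin{equation}\label{ax:machine}
Z_q\sqcap C^2_i\sqcap C^3_j\sqcap X\sqcap Y\sub\exists\rw_{ijde}.(Z_{q'}\sqcap C^2_{i+d}\sqcap C^3_{j+e}),
\qquad Z_{\mathit{rej}}\sub\bot .
\end{equation}
The concept to be tested is
\[
C_M=Z_{q_0}\sqcap C^2_0\sqcap C^3_0\sqcap\exists\rp^2_0.O\sqcap\exists\rp^3_0.O .
\]

So far nothing makes the pointers behave. This is the task of thirty \emph{tests}. A test $\tau$ has a track $t$, a colour $i$, an \emph{anchor} role $a_\tau$, a set $F_\tau$ of roles and a \emph{target colour} $j_\tau$:
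\[
\begin{array}{lllll}
\text{test}&\text{tracks}&a_\tau&F_\tau&j_\tau\\\hline
\text{up}&t\le3&\rp^t_i&\{\rs^t_i,\ \rp^t_{i+1}\}&i+1\\
\text{down}&t\le3&\rp^t_i&\{(\rs^t_{i-1})^-,\ \rp^t_{i-1}\}&i-1\\
\text{end}&t\le1&\rl^t_i&\{(\rs^t_0)^-,\ (\rs^t_1)^-,\ (\rs^t_2)^-,\ (\rh^t_{i+2})^-,\ \rn_{i+1}^-\}&i+1
\end{array}
\]
A test is meant to say the following. If the anchor of an element is $c_k$, then a point of the target colour reached from that element along $F_\tau$ is at most $c_{k+1}$. The comparison uses the rays of a different track $\bar t$. We put $\bar t=1$ if $t=0$, and $\bar t=0$ otherwise, and define
\begin{align*}
D_\tau&=F_\tau\cup\{\rh^{\bar t}_i,\ \rh^{\bar t}_{j_\tau},\ \rs^{\bar t}_0,\ \rs^{\bar t}_1,\ \rs^{\bar t}_2,\ \rp^{\bar t}_i\},\\
U_\tau&=\{a_\tau,\ (\rp^{\bar t}_i)^-,\ (\rs^{\bar t}_0)^-,\ (\rs^{\bar t}_1)^-,\ (\rs^{\bar t}_2)^-\}.
\end{align*}

The knowledge base $\K^\neg_M$ extends the core with a functional role $\rf$ and the axiom $O\times O\sub\rf$. For each test it has a transitive role including all roles of $D_\tau$, a transitive role including all roles of $U_\tau$, and a role $W_\tau$ including these two. The role $W_\tau$ is not declared transitive. Finally, for each test it contains
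\begin{equation}\label{ax:neg}
\exists a_\tau.\top\sub\exists\neg W_\tau.\exists(\rh^{\bar t}_i)^-.P_i .
\end{equation}

The knowledge base $\K^<_M$ extends the core with $O\equiv\{o\}$. For each test it has a transitive role $T_\tau$ including all roles of $D_\tau\cup\{a_\tau^-\}$, and the axiom $\Irr(T_\tau)$.

All functional roles are simple. So $\K^\neg_M$ belongs to $\dl{SHIF}^\neg$ and $\K^<_M$ belongs to $\dl{SHOIF}^<$. Their RBoxes do not depend on $M$.

\section{Soundness and Completeness of the Encoding}\label{sec:correct}

We first check that the tests do no harm in the intended model.

\begin{lemma}\label{lem:accept}
If $M$ accepts, then $C_M$ is finitely satisfiable with respect to both $\K^\neg_M$ and $\K^<_M$.
\end{lemma}
\begin{proof}
Let $(q_l,a_l,b_l)$, $0\le l\le r$, be the run of $M$, and let $N$ be its largest counter value. The domain consists of points $c_0,\dots,c_N$, elements $x_0,\dots,x_r$, and triples $(t,k,m)$ with $t\le1$, $k\le N$ and $0\le m\le\max(k-2,0)$.
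\begin{itemize}
\item The only instance of $O$ is $c_0$. It interprets $o$ and has an $\rf$-loop. The point $c_k$ is in $P_k$, has an $\rn_k$-edge to $c_{k+1}$ if $k<N$, and has an $\rh^t_k$-edge to its head $(t,k,0)$.
\item For $m\le k-2$, the cell $(t,k,m)$ is in $C^t_m$ and $E_k$ and has a $\rp^t_m$-edge to $c_m$. If $m<k-2$, it has an $\rs^t_m$-edge to $(t,k,m+1)$. If $m=k-2$, it has an $\rl^t_m$-edge to $c_m$.
\item The element $x_l$ is in $Z_{q_l}$, $C^2_{a_l}$ and $C^3_{b_l}$. It has a $\rp^2_{a_l}$-edge to $c_{a_l}$ and a $\rp^3_{b_l}$-edge to $c_{b_l}$. For $l<r$ it has an $\rw_{a_lb_lde}$-edge to $x_{l+1}$, where $(d,e)$ is the step taken.
\end{itemize}
There are no other instances, and no other edges except those required by the role inclusions and transitivity. The functionality axioms, $O\times O\sub\rf$ and \eqref{ax:points}--\eqref{ax:machine} hold by inspection, and $x_0$ is an instance of $C_M$.

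Fix a test $\tau$ with track $t$ and colour $i$. We claim:
\begin{quote}
$(*)$ If $u$ has an $a_\tau$-edge to $c_k$, and a point $c_m$ of colour $i$ is reachable from $u$ along $D_\tau$, then $m<k$.
\end{quote}
Call a non-empty path along $D_\tau$ a \emph{move} if it begins and ends in points and passes through no other point. There are two sorts of moves. One starts at a point $c_m$ of colour $i$ or $j_\tau$, runs through its ray on track $\bar t$, and ends at some $c_{m'}$ with $m'\le m-2$. The other occurs only in end tests, and is a single edge from a point $c_m$ of colour $i+2$ to $c_{m-1}$. So every move decreases the subscript.

The first point on a path from $u$ along $D_\tau$ is $c_{k-1}$ in a down test, $c_{k+1}$ in an up test, and $c_{k+2}$ in an end test. In an end test the colour $i+2$ differs from $i$ and $j_\tau$, so the only move from $c_{k+2}$ leads to $c_{k+1}$. Every move from $c_{k+1}$ ends at a subscript below $k$. Neither $c_{k+1}$ nor $c_{k+2}$ has colour $i$, and $(*)$ follows.

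For \eqref{ax:neg}, let $u$ have an $a_\tau$-edge to $c_k$. We take the head $w=(\bar t,k,0)$ as the witness. The only $D_\tau$-edge into $w$ comes from $c_k$, so by $(*)$ no path along $D_\tau$ leads from $u$ to $w$. A path from $u$ along $U_\tau$ goes to $c_k$, enters the ray on track $\bar t$ of some $c_m$ with $m\ge k+2$, and stays in that ray. It also misses $w$. Hence $(u,w)$ is not in $W_\tau$.

For $\Irr(T_\tau)$, suppose there is a cycle along $D_\tau\cup\{a_\tau^-\}$. An edge between two non-points goes forward on a ray of track $\bar t$, or belongs to $F_\tau$. In the latter case it goes backward on a ray of track $t$ (end tests), or from colour $i$ to a different colour on track $t$ (up and down tests). These edges form no cycle, so the cycle contains a point. Since moves decrease subscripts, it contains an $a_\tau^-$-edge. Among these edges choose one whose source $c_k$ has the least subscript. From its target the cycle runs along $D_\tau$ to the source of the next $a_\tau^-$-edge, which has colour $i$. This contradicts $(*)$.
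\end{proof}

We turn to arbitrary models. Let $\I$ be a model of $\K^\neg_M$ or of $\K^<_M$ in which $C_M$ has an instance. We identify concepts and roles with their extensions in $\I$. The concept $O$ has exactly one instance $o$. In the case of $\K^\neg_M$ this is because $O\times O\subseteq\rf$ and $\rf$ is functional.

The \emph{index} $\ind(z)$ of an element $z$ is the length of a shortest $\rn$-path from $o$ to $z$, or $\infty$ if there is none. Since $\rn$ is functional, at most one element has any given finite index $k$. By \eqref{ax:points} this element lies in $P_k$ and in neither of the other two concepts $P_i$. An element $u\in C^t_i$ has exactly one $\rp^t_i$-successor, which lies in $P_i$. We write $\val^t_i(u)$ for its index.

Points of infinite index may exist. The following property says that they, like all large points, are tied to the point of index $k$.
\begin{quote}
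$(I_k)$ Let $t\le1$, $z\in P_j$, $\ind(z)\ge k+2$ and $(z,w)\in\rh^t_j$. Then there is a path along $\{\rs^t_0,\rs^t_1,\rs^t_2\}$ from $w$ to some $u\in C^t_k\cap E_j$ with $\val^t_k(u)=k$.
\end{quote}

\begin{lemma}\label{lem:test}
Assume $(I_0),\dots,(I_k)$. Let $\tau$ be a test of colour $i\equiv k$, and let $(u,c)\in a_\tau$ with $\ind(c)=k$. If $z\in P_{j_\tau}$ is reachable from $u$ along $F_\tau$, then $\ind(z)\le k+1$.
\end{lemma}
\begin{proof}
Suppose $\ind(z)\ge k+2$. By \eqref{ax:head}, $z$ has an $\rh^{\bar t}_{j_\tau}$-successor. Let $m\le k$ and $m\equiv i$. By $(I_m)$, a path leads from this successor along the roles $\rs^{\bar t}_0,\rs^{\bar t}_1,\rs^{\bar t}_2$ to an element whose $\rp^{\bar t}_i$-successor has index $m$. We have shown:
\begin{quote}
$(\dagger)$ For each $m\le k$ with $m\equiv i$, the unique element of index $m$ is reachable from $u$ along $D_\tau$.
\end{quote}

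Let $\I$ be a model of $\K^<_M$. By $(\dagger)$, $c$ is reachable from $u$ along $D_\tau$. Also $(c,u)\in a_\tau^-$. Hence $(u,u)\in T_\tau$, a contradiction.

Let $\I$ be a model of $\K^\neg_M$. By \eqref{ax:neg} there are $y\in P_i$ and $w$ such that $(y,w)\in\rh^{\bar t}_i$ and $(u,w)\notin W_\tau$. There are two cases.
\begin{description}
\item[$\ind(y)\ge k+2$.] By $(I_k)$, a path leads from $w$ along $\rs^{\bar t}_0,\rs^{\bar t}_1,\rs^{\bar t}_2$ and a final $\rp^{\bar t}_i$-edge to $c$. The edge $(u,c)$ followed by the reverse of this path is a path from $u$ to $w$ along $U_\tau$.
\item[$\ind(y)\le k+1$.] Since $y\in P_i$, we have $\ind(y)\equiv k$, and so $\ind(y)\le k$. By $(\dagger)$, $y$ is reachable from $u$ along $D_\tau$. As $\rh^{\bar t}_i\in D_\tau$, so is $w$.
\end{description}
In both cases the path is non-empty, so $(u,w)\in W_\tau$. This is a contradiction.
\end{proof}

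\begin{lemma}\label{lem:step}
Assume $(I_0),\dots,(I_k)$. Let $t\le3$, $u\in C^t_i$, $u'\in C^t_{i+1}$ and $(u,u')\in\rs^t_i$. If $\val^t_i(u)=k$, then $\val^t_{i+1}(u')=k+1$.
\end{lemma}
\begin{proof}
Put $m=\val^t_{i+1}(u')$. Apply Lemma~\ref{lem:test} at $u$ to the up test of track $t$ and colour $i$. It gives $m\le k+1$. The colours give $m\equiv k+1$, so if $m\ne k+1$ then $m\le k-2$. In that case apply Lemma~\ref{lem:test} at $u'$, with $m$ in place of $k$, to the down test of track $t$ and colour $i+1$. It gives $k\le m+1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:inv}
$(I_k)$ holds for every $k$.
\end{lemma}
\begin{proof}
If $\ind(z)\ge2$, then $z$ is in neither $O$ nor $\exists\rn^-.O$. So $(I_0)$ follows from \eqref{ax:head}, with $u=w$.

Assume $(I_0),\dots,(I_k)$. Let $t\le1$, $z\in P_j$, $\ind(z)\ge k+3$ and $(z,w)\in\rh^t_j$. Take $u$ as in $(I_k)$ and apply \eqref{ax:ray} to it. If $u$ has an $\rs^t_k$-successor $u'\in C^t_{k+1}\cap E_j$, then $\val^t_{k+1}(u')=k+1$ by Lemma~\ref{lem:step}, as required.

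Otherwise $j\equiv k+2$ and $u$ has an $\rl^t_k$-successor. This is its unique $\rp^t_k$-successor and has index $k$. Since $z\ne o$, axiom \eqref{ax:points} gives $z'\in P_{k+1}$ with $(z',z)\in\rn_{k+1}$. Let $\tau$ be the end test of track $t$ and colour $k$. The path from $u$ back to $w$, then to $z$ and then to $z'$ runs along $F_\tau$. By Lemma~\ref{lem:test}, $\ind(z')\le k+1$. Hence $\ind(z)\le k+2$, which contradicts the choice of $z$.
\end{proof}

\begin{lemma}\label{lem:reject}
If $M$ rejects, then $C_M$ is unsatisfiable with respect to both $\K^\neg_M$ and $\K^<_M$.
\end{lemma}
\begin{proof}
Suppose $\I$ is a model as above. We show that for each configuration $(q,a,b)$ of the run there is $x\in Z_q\cap C^2_a\cap C^3_b$ with $\val^2_a(x)=a$ and $\val^3_b(x)=b$. For the initial configuration take an instance of $C_M$.

Given such an $x$, we have $x\in\exists\rp^2_a.O$ iff $a=0$, and likewise for $b$. So \eqref{ax:machine} provides a successor $x'$ for the correct step $(d,e)$. If $d=1$, then $(x,x')\in\rs^2_a$, and Lemmas~\ref{lem:step} and~\ref{lem:inv} give $\val^2_{a+1}(x')=a+1$. If $d=-1$, then $(x',x)\in\rs^2_{a-1}$. Lemma~\ref{lem:test}, applied at $x$ to the down test, shows that $\val^2_{a-1}(x')$ is finite. Lemma~\ref{lem:step} then shows that it is $a-1$. Track $3$ is treated in the same way.

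For the last configuration we obtain an instance of $Z_{\mathit{rej}}$, contrary to \eqref{ax:machine}.
\end{proof}

Lemmas~\ref{lem:accept} and~\ref{lem:reject} and the inseparability of accepting and rejecting machines give the first main result.

\begin{theorem}[Undecidability]\label{thm:undec}
In each of $\dl{SHIF}^\neg$ and $\dl{SHOIF}^<$, the finitely satisfiable inputs and the unsatisfiable inputs are recursively inseparable, even for a fixed RBox. In particular, satisfiability and finite satisfiability are undecidable in both logics.
\end{theorem}

For a transitive role $T$, the axioms $\Irr(T)$, $\Dis(T,T^-)$ and $\top\sub\neg\exists T.\Self$ are equivalent. This answers the question of \citet{HKS06}.

\begin{corollary}\label{cor:sroiq}
\dl{SROIQ} becomes undecidable if transitive roles are admitted in any one of the following: irreflexivity axioms, asymmetry axioms, disjointness axioms, or concepts $\exists R.\Self$.
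\end{corollary}

\section{Modular Knowledge Bases}\label{sec:modular}

The encoding uses counting and inverses on roles that lie below the non-simple roles being constrained. We now show that decidability is retained when this interaction is absent.

We work in the following extension of \dl{SROIQ}. Concepts $\exists\neg R.C$ and the axioms $\Dis$ and $\Irr$ are allowed for all roles. In addition, existential and number restrictions may use \emph{Boolean role expressions}. These are built from simple roles and the identity role by union, negation and inverse, as in \ALBOid.

Two role names are \emph{linked} if they occur in the same RBox axiom or in the same role expression. A \emph{module} is a class of the equivalence relation generated by linking. The expressions without role names are assigned to one extra module. A module is \emph{counting-free} if none of its roles occurs in a number restriction or is declared functional. It is \emph{inverse-free} if inverses of its names occur only in disjointness axioms.

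A knowledge base, together with the concept to be tested, is \emph{modular} if each module is of one of the following kinds.
\begin{enumerate}
\item[(a)] All its negated roles, and all its roles in $\Dis$ and $\Irr$, are simple.
\item[(b)] It is counting-free or inverse-free. Its only compound role expressions are the negations in concepts $\exists\neg R.C$. All its roles in $\Dis$ and $\Irr$ are simple.
\item[(c)] It is counting-free or inverse-free, and it has no compound role expressions.
\end{enumerate}
Here inverses $Q^-$ do not count as compound, and the identity role does. Every \dl{SROIQ} knowledge base and every \ALBOid\ concept is modular, with all modules of kind~(a). Kind~(b) adds negation of non-simple roles. Kind~(c) adds strict orders and disjointness of non-simple roles.

We normalise in the usual way. Assertions are rewritten as inclusions using nominals, and every subconcept and its complement receive a concept name. The result has Boolean axioms between concept names, one axiom $A\equiv\{a\}$ for each individual, and a concept name to be tested. Every other axiom belongs to a single module. It is an RBox axiom or has one of these forms, with $A,B$ concept names and $S$ simple:
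\[
\begin{array}{ll@{\qquad}ll}
\text{(N1)}&A\sub{\ge}k\,R.B\quad(k=1\text{ unless $R$ is simple})&\text{(N4)}&A\times B\sub R\\
\text{(N2)}&A\sub{\le}k\,S.B&\text{(N5)}&A\sub\forall R.B\\
\text{(N3)}&A\sub\exists S.\Self\ \text{ or }\ A\sub\neg\exists S.\Self&\text{(N6)}&A\sub\exists\neg R.B
\end{array}
\]
In kind~(a), Boolean role expressions may occur in (N1) and (N2). In a counting-free module of kind (b) or (c), the form (N2) is absent and $k=1$ in (N1). In kind~(c), the forms (N4) and (N6) are absent. A \emph{model of a module} is an interpretation satisfying the axioms that belong to it.

The \emph{type} of an element is the set of concept names of the input that it satisfies. A \emph{census} is a function $v$ from types to $\mathbb N\cup\{\infty\}$. The census of a countable interpretation counts the elements of each type. A census is \emph{admissible} if all types it realises obey the Boolean axioms, each name $A$ with $A\equiv\{a\}$ has exactly one instance, and the tested name has an instance.

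\begin{lemma}\label{lem:fusion}
The input is satisfiable iff there is an admissible census $v$ such that each module has a countable model with census $v$.
\end{lemma}
\begin{proof}
A satisfiable input has a countable model, and its census is as required. Conversely, models with the same census can be placed on a common domain by bijections that preserve types. Different modules share no role names, so their interpretations can be combined. Each individual is interpreted by the unique instance of its name.
\end{proof}

\section{Weak Models}\label{sec:copy}

Let $\J$ be an interpretation that satisfies the inclusions of length one. Its \emph{closure} $\J^*$ has the same domain and concept names. It relates $x$ to $y$ by $R$ iff $\J$ has a path from $x$ to $y$ with label in $L(R)$. By the definition of $L(R)$, the closure satisfies all inclusions, contains all edges of $\J$, and agrees with $\J$ on simple roles. If $\J$ already satisfies all inclusions, then $\J^*=\J$.

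Fix a module of kind (b) or (c), and a finite set $H\subseteq\Delta^\J$ whose elements we call \emph{hubs}. A pair $(x,y)$ is \emph{forced for $R$} if there is a product axiom $A\times B\sub R'$ such that
\begin{itemize}
\item $R'\in L(R)$, $x\in A^\J$ and $y\in B^\J$, or
\item $R'^-\in L(R)$, $y\in A^\J$ and $x\in B^\J$.
\end{itemize}
Whether a pair is forced depends only on the two types. An edge $xRy$ is \emph{shared} if $x$ or $y$ is a hub, or $(x,y)$ is forced for $R$.

We call $\J$ a \emph{weak model} of the module with hubs $H$ if the following conditions hold.
\begin{enumerate}
\item[(w1)] $\J$ satisfies the inclusions of length one and the axioms (N1)--(N4).
\item[(w2)] $\J^*$ satisfies the axioms (N5), $\Dis$ and $\Irr$.
\item[(w3)] For each axiom $A\sub\exists\neg R.B$ and each $x\in A^\J$ there is $y\in B^\J$ such that no path from $x$ to $y$ with label in $L(R)$ contains a shared edge.
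\end{enumerate}
Every model is a weak model, whatever the hubs are. In a weak model there may be $R$-paths from $x$ to its witness, but only through unshared edges. We remove these by taking the witness from another copy.

Let $G$ be $\{0,1\}$ or $\mathbb N$. The interpretation $\J_G$ has domain $H\cup((\Delta^\J\setminus H)\times G)$. Let $\pi$ be the projection to $\Delta^\J$, and give each element $x$ the type of $\pi x$. A non-hub $(x,g)$ lies in \emph{copy} $g$. Compatibility of a pair $(x,y)$ is defined by cases.
\begin{itemize}
\item If the module is counting-free, the pair is \emph{compatible} if $x$ or $y$ is a hub, or both lie in the same copy.
\item Otherwise the module is inverse-free. The pair is \emph{compatible} if $y$ is a hub, or both lie in the same copy, or $x$ is a hub and $y$ lies in copy $0$.
\end{itemize}
For a role name $Q$, let $(x,y)$ be a $Q$-edge of $\J_G$ iff $(\pi x,\pi y)\in Q^\J$ and, in addition, $(x,y)$ is compatible or $(\pi x,\pi y)$ is forced for $Q$. In the counting-free case compatibility is symmetric, so the same description holds for inverse roles.

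\begin{lemma}\label{lem:copy}
Let $\J$ be a weak model with hubs $H$. If the module has both number restrictions and product axioms, assume that the type of every non-hub is realised infinitely often in $\J$. Then $\J_G^*$ is a model of the module.
\end{lemma}
\begin{proof}
Compatibility does not depend on the role, and a pair forced for $R$ is forced for every role that includes $R$. Hence $\J_G$ satisfies the inclusions of length one, and $\J_G^*$ satisfies all inclusions. The map $\pi$ preserves types and edges. It is therefore a homomorphism from $\J_G^*$ to $\J^*$, and (N5), $\Dis$ and $\Irr$ follow from (w2).

The forms (N1) and (N4) are preserved when edges are added, and (N2) and (N3) mention only simple roles. So it suffices to check these four in $\J_G$.
\begin{description}
\item[(N1)] For each $x$, every element of $\J$ has a preimage $y$ with $(x,y)$ compatible. So distinct successors of $\pi x$ lift to distinct successors of $x$.
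\item[(N2)] Here the module is not counting-free. Let $x\in A$. The map $\pi$ is injective on the elements $y$ with $(x,y)$ compatible, so at most $k$ of them are $S$-successors in $B$. Suppose $x$ has another $S$-successor $y\in B$. Then $y$ is not a hub and $(\pi x,\pi y)$ is forced for $S$. By (w1), every element of $\J$ with the type of $\pi y$ is an $S$-successor of $\pi x$ in $B$. There are infinitely many such elements, which contradicts (N2) in $\J$.
\item[(N3)] Each pair $(x,x)$ is compatible. So $x$ has an $S$-loop iff $\pi x$ has one.
\item[(N4)] The projections of the required pairs are forced, and they are edges of $\J$ by (w1).
\end{description}

It remains to check (N6). Let $x\in A$, and let $y_0$ be the witness that (w3) gives for $\pi x$. Choose a preimage $y$ of $y_0$, in a different copy from $x$ if neither $x$ nor $y_0$ is a hub. Every non-empty path from $x$ to $y$ in $\J_G$ then has an edge that touches a hub or joins two different copies. An edge of the latter sort projects to a forced pair. Thus the projection of the path contains a shared edge, and by (w3) its label is not in $L(R)$. So $(x,y)$ is not an $R$-edge of $\J_G^*$.
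\end{proof}

\section{A Decision Procedure}\label{sec:procedure}

We rely on two published results.
\begin{enumerate}
\item[(R1)] Satisfiability is decidable for \Ctwo, the two-variable fragment of first-order logic with equality and counting quantifiers \citep{GOR97,PST00}.
\item[(R2)] In each of \dl{SROI}, \dl{SROQ} and \dl{SRIQ} it is decidable whether a knowledge base entails a Boolean union of conjunctive queries. The queries may use non-simple roles \citep{CEO09}.
\end{enumerate}

We also use the standard propagation of automaton states \citep[see][]{DdN05}. Let a finite automaton over roles and a formula $X(x)$ be given. Take a fresh unary predicate $Y_q$ for each state, with the clauses
\[
\forall x\,(X(x)\to Y_q(x))\quad\text{for final }q,\qquad
\forall x\forall y\,(R(x,y)\wedge Y_{q'}(y)\to Y_q(x))\quad\text{for transitions }(q,R,q').
\]
In every model of the clauses, the predicate of the initial state contains each element that has a path with an accepted label into $X$. The least solution gives exactly these elements. We call this predicate a \emph{cover} of that set. If a cover occurs elsewhere only negatively, then it may be treated as if it were the exact set. Sets of elements reached \emph{from} $X$ are covered by using the mirrored automaton.

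\begin{lemma}\label{lem:express}
Consider a module of kind~(b), and unary predicates $N_1,\dots,N_r$ that denote single elements. One can compute a \Ctwo\ sentence whose models, with the auxiliary predicates omitted, are exactly the weak models having these elements as hubs. If the module is counting-free, the sentence needs no counting quantifiers.
\end{lemma}
\begin{proof}
Condition (w1) is expressed directly. So are $\Dis$ and $\Irr$, because their roles are simple. An axiom (N5) holds in $\J^*$ iff $A$ is disjoint from the set of elements with an $L(R)$-path into $\neg B$. We express this with a cover.

For (w3), observe that the shared $S$-edges of $\J$ form a finite union of rectangles $X\times X'$ defined by two-variable formulae. The rectangles are $N_l\times\exists S^-.N_l$ and $\exists S.N_l\times N_l$ for each hub, and those given by the product axioms. The latter consist of $S$-edges by (w1).

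Take an automaton for $L(R)$. Let $\rho$ range over the pairs consisting of a transition $(q,S,q')$ and a rectangle $X\times X'$ for $S$. Let $V_\rho$ be the set of elements with a path into $X$ whose label leads from the initial state to $q$. Let $V'_\rho$ be the set of elements reached from $X'$ by a path whose label leads from $q'$ to a final state. There is an $L(R)$-path from $x$ to $y$ with a shared edge iff $x\in V_\rho$ and $y\in V'_\rho$ for some $\rho$. So (w3) is expressed by
\[
\forall x\Bigl(A(x)\to\exists y\bigl(B(y)\wedge\textstyle\bigwedge_\rho\neg(V_\rho(x)\wedge V'_\rho(y))\bigr)\Bigr).
\]
The sets $V_\rho$ and $V'_\rho$ occur only negatively, so we may use covers for them.
\end{proof}

\begin{lemma}\label{lem:census}
Given a module of kind (a), (b) or (c) and an admissible census $v$, it is decidable whether the module has a countable model with census $v$.
\end{lemma}
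\begin{proof}
The census can be prescribed in \Ctwo. Finite values are stated with counting quantifiers. For a value $\infty$ we say that a fresh binary predicate is an injective, non-surjective function on the elements of that type. We consider the three kinds in turn.

\emph{Kind (a).} Form the \Ctwo\ sentence that prescribes $v$, expresses (N5) by covers, and states all other axioms directly, except the inclusions of length greater than one. A model of the module with census $v$ expands to a model of this sentence. Conversely, let $\J$ be a countable model of the sentence. Then $\J^*$ satisfies all inclusions and (N5). Each remaining axiom mentions only simple roles, or has the form (N1) and is preserved when edges are added. So $\J^*$ is a model with census $v$. We apply (R1).

\emph{Kind (b).} Form the sentence that prescribes $v$ and names the elements of all types with $v(\theta)<\infty$ by predicates $N_1,\dots,N_r$. Conjoin it with the sentence of Lemma~\ref{lem:express}. A model of the module with census $v$ is a weak model, so it expands to a model of the conjunction. Conversely, let $\J$ be a countable model of the conjunction. The type of each non-hub is realised infinitely often. By Lemma~\ref{lem:copy}, $\J_{\mathbb N}^*$ is a model of the module, and its census is $v$. We apply (R1).

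\emph{Kind (c).} Remove the axioms $\Dis$ and $\Irr$ from the module. For each type $\theta$ with $v(\theta)<\infty$, state that its instances are exactly $v(\theta)$ distinct fresh individuals. For each other type, assert that it has an instance. The result $\K_v$ is a knowledge base of \dl{SROI} or \dl{SROQ}. Let $\varphi$ be the union of the queries $\exists x\exists y\,(R(x,y)\wedge S(x,y))$ and $\exists x\,R(x,x)$ corresponding to the removed axioms.

A model of the module with census $v$ shows that $\K_v$ does not entail $\varphi$. Conversely, let $\J$ be a countable model of $\K_v$ in which $\varphi$ fails. It is a model of the module. Take as hubs the elements of the types with $v(\theta)<\infty$. There are no product axioms, so Lemma~\ref{lem:copy} applies, and $\J_{\mathbb N}^*$ is a model with census $v$. We apply (R2).
\end{proof}

\begin{theorem}[Decidability]\label{thm:dec}
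Satisfiability is decidable for modular knowledge bases.
\end{theorem}
\begin{proof}
Run two searches in parallel. The first enumerates the admissible censuses and checks each of them against all modules by Lemma~\ref{lem:census}. By Lemma~\ref{lem:fusion}, it succeeds iff the input is satisfiable. The second looks for a refutation of the first-order translation of the input. It succeeds iff the input is unsatisfiable.
\end{proof}

Without counting the search over censuses is unnecessary, and the problem falls within reach of an existing tableau calculus.

\begin{theorem}[Finite Model Property]\label{thm:fmp}
$\dl{SROI}^\neg$ has the finite model property, and its satisfiability problem reduces to that of \ALBOid.
\end{theorem}
\begin{proof}
Treat all role names as one counting-free module of kind~(b). Lemmas~\ref{lem:copy} and~\ref{lem:express} do not require a module to be connected. Take the named elements as hubs. Conjoin the sentence of Lemma~\ref{lem:express} with the Boolean axioms, with the statement that each name of an individual has exactly one instance, and with the statement that the tested name has an instance. This is a two-variable sentence with equality, and it is satisfiable if the input is.

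If the sentence is satisfiable, it has a finite model $\J$ \citep{GKV97}. By Lemma~\ref{lem:copy}, $\J_{\{0,1\}}^*$ is a finite model of the input. Finally, two-variable sentences with equality translate effectively into \ALBOid\ \citep{LSW01}.
\end{proof}

Consequently the tableau calculus of \citet{ST12} decides $\dl{SROI}^\neg$ after this translation.

\section{The Decidability Boundary}\label{sec:boundary}

The results of the preceding sections leave no standard logic unclassified.

\begin{theorem}[Classification]\label{thm:class}
Let $\mathcal L$ be a standard logic.
\begin{enumerate}
\item Satisfiability in $\mathcal L^\neg$ is undecidable iff $\mathcal L$ contains \dl{SHIF}.
\item Satisfiability in $\mathcal L^<$ is undecidable iff $\mathcal L$ contains \dl{SHOIF}.
\end{enumerate}
\end{theorem}
\begin{proof}
The `if' directions are Theorem~\ref{thm:undec}. For the converses, suppose first that $\mathcal L$ lacks one of \dl S, \dl H, \dl I and \dl F. We show that every input of $\mathcal L^\neg$ or $\mathcal L^<$ is modular, so that Theorem~\ref{thm:dec} applies.
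\begin{description}
\item[No \dl S.] All roles are simple, and all modules are of kind~(a).
\item[No \dl I, or no \dl F.] All modules are inverse-free, or all are counting-free. They are of kind~(b) for $\mathcal L^\neg$ and of kind~(c) for $\mathcal L^<$.
\item[No \dl H.] Each RBox axiom mentions one role name, so each module is a single name. If that name is simple, the module is of kind~(a). Otherwise the name cannot occur in a number restriction, and the module is of kind (b) or~(c).
\end{description}
The remaining case is $\mathcal L^<$ for a logic without nominals. Then $\mathcal L$ is contained in \dl{SRIQ}. Assert the tested concept of a fresh individual, and turn the irreflexivity and asymmetry axioms into a query as in the proof of Lemma~\ref{lem:census}. The input is satisfiable iff the query is not entailed, which is decidable by (R2).
\end{proof}

\section{Discussion}\label{sec:discussion}

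The two halves of the paper turn on the same question, namely whether a witness can be replaced by a fresh copy. Without counting or without inverses it can, as long as finitely many hubs are kept fixed. With both, a functional role makes each of the infinitely many points $c_k$ unique, and the rays connect every other large point to it. Role negation needs no nominals for this, because a product axiom on a functional role defines one. That is why the two boundaries in Theorem~\ref{thm:class} differ.

The idea of fixing the standard numbers one at a time, in a model that may contain non-standard ones, is reminiscent of the proof by \citet{Gol84} that the G\"odel class with identity is undecidable. The rays and tests are what let us carry out such an induction with transitive roles alone. On the positive side, combining theories by the cardinalities of their shared types is a known method \citep[see][]{Fon09}, as is the use of automata for role inclusions. What is added here is the notion of a weak model, which turns the absence of a path into a condition on unary predicates.

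Theorem~\ref{thm:undec} also limits what blocking can achieve. Unrestricted blocking terminates on inputs that are unsatisfiable or have a finite model. No refinement of it, or of any other method, can terminate on all inputs of $\dl{SHIF}^\neg$. For an extension of OWL~2, modularity offers a syntactic global restriction that is easy to check and is weaker than simplicity.

Several questions remain. Our procedure for modular knowledge bases gives no complexity bound, and we have not treated their finite satisfiability. We have not considered modules that combine kinds (b) and~(c). The encoding uses thirty strict orders, and we have not tried to find the least number that suffices.

\section{Conclusion}

Negation of arbitrary roles cannot be added to OWL Lite, and strict partial orders cannot be added to OWL DL, without losing decidability. In both cases every feature of the base logic is needed for this. The restrictions to simple roles in OWL~2 are therefore all necessary in general. They can nevertheless be relaxed for negation, disjointness and irreflexivity in modules that do not combine counting with inverses, while the rest of the ontology uses all of \dl{SROIQ} and \ALBOid.

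\begin{thebibliography}{99}

\bibitem[Calvanese et~al.(2009)]{CEO09}
D.~Calvanese, T.~Eiter and M.~Ortiz. Regular path queries in expressive description logics with nominals. In \emph{Proc.\ IJCAI}, 2009.

\bibitem[Demri and de~Nivelle(2005)]{DdN05}
S.~Demri and H.~de~Nivelle. Deciding regular grammar logics with converse through first-order logic. \emph{J.\ Logic, Language and Information} 14(3), 2005.

\bibitem[Fontaine(2009)]{Fon09}
P.~Fontaine. Combinations of theories for decidable fragments of first-order logic. In \emph{Proc.\ FroCoS}, 2009.

\bibitem[Goldfarb(1984)]{Gol84}
W.~D. Goldfarb. The unsolvability of the G\"odel class with identity. \emph{J.\ Symbolic Logic} 49(4), 1984.

\bibitem[Gr\"adel et~al.(1997a)]{GKV97}
E.~Gr\"adel, P.~G. Kolaitis and M.~Y. Vardi. On the decision problem for two-variable first-order logic. \emph{Bull.\ Symbolic Logic} 3(1), 1997.

\bibitem[Gr\"adel et~al.(1997b)]{GOR97}
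E.~Gr\"adel, M.~Otto and E.~Rosen. Two-variable logic with counting is decidable. In \emph{Proc.\ LICS}, 1997.

\bibitem[Horrocks et~al.(2006)]{HKS06}
I.~Horrocks, O.~Kutz and U.~Sattler. The even more irresistible \dl{SROIQ}. In \emph{Proc.\ KR}, 2006.

\bibitem[Horrocks and Sattler(2004)]{HS04}
I.~Horrocks and U.~Sattler. Decidability of \dl{SHIQ} with complex role inclusion axioms. \emph{Artificial Intelligence} 160, 2004.

\bibitem[Horrocks et~al.(2000)]{HST00}
I.~Horrocks, U.~Sattler and S.~Tobies. Practical reasoning for very expressive description logics. \emph{Logic J.\ IGPL} 8(3), 2000.

\bibitem[Kazakov(2006)]{Kaz06}
Y.~Kazakov. \emph{Saturation-Based Decision Procedures for Extensions of the Guarded Fragment}. PhD thesis, Universit\"at des Saarlandes, 2006.

\bibitem[Kiero\'nski(2005)]{Kie05}
E.~Kiero\'nski. Results on the guarded fragment with equivalence or transitive relations. In \emph{Proc.\ CSL}, 2005.

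\bibitem[Lutz and Sattler(2002)]{LS02}
C.~Lutz and U.~Sattler. The complexity of reasoning with Boolean modal logics. In \emph{Advances in Modal Logic} 3, 2002.

\bibitem[Lutz et~al.(2001)]{LSW01}
C.~Lutz, U.~Sattler and F.~Wolter. Modal logic and the two-variable fragment. In \emph{Proc.\ CSL}, 2001.

\bibitem[Lutz and Walther(2004)]{LW04}
C.~Lutz and D.~Walther. PDL with negation of atomic programs. In \emph{Proc.\ IJCAR}, 2004.

\bibitem[Minsky(1967)]{Min67}
M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[Pacholski et~al.(2000)]{PST00}
L.~Pacholski, W.~Szwast and L.~Tendera. Complexity results for first-order two-variable logic with counting. \emph{SIAM J.\ Computing} 29(4), 2000.

\bibitem[Rudolph(2016)]{Rud16}
S.~Rudolph. Undecidability results for database-inspired reasoning problems in very expressive description logics. In \emph{Proc.\ KR}, 2016.

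\bibitem[Rudolph et~al.(2008a)]{RKH08a}
S.~Rudolph, M.~Kr\"otzsch and P.~Hitzler. Cheap Boolean role constructors for description logics. In \emph{Proc.\ JELIA}, 2008.

\bibitem[Rudolph et~al.(2008b)]{RKH08b}
S.~Rudolph, M.~Kr\"otzsch and P.~Hitzler. All elephants are bigger than all mice. In \emph{Proc.\ Description Logics Workshop}, 2008.

\bibitem[Schmidt and Tishkovsky(2012)]{ST12}
R.~A. Schmidt and D.~Tishkovsky. Using tableau to decide description logics with full role negation and identity. arXiv:1208.1476, 2012.

\end{thebibliography}

\end{document}
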